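\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\let\geq\geqslant
\let\leq\leqslant
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\slim}{s-lim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{hypothesis}{\bf Hypothesis}

\begin{document}

\title{Differences of spectral projections and scattering matrix:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
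We give a short proof of Pushnitski's theorems which express the essential
and the absolutely continuous spectrum of a difference of spectral projections
through the scattering matrix. The difference is written as an integral of
resolvents over a vertical line, and both theorems follow from one estimate
of the integrand.
\end{abstract}

\section{Introduction and results}

\textbf{1. Motivation and an outline of the proof.}
Consider self-adjoint operators $H_0$ and $H=H_0+V$, with $V$ compact, in an
infinite-dimensional separable Hilbert space $\H$. We write $E_0(\cdot)$,
$E(\cdot)$ for their spectral measures and $R_0(z)=(H_0-z)^{-1}$,
$R(z)=(H-z)^{-1}$ for their resolvents. For real $\lambda$, the symbols
$E_0(\lambda)$, $E(\lambda)$ refer to the interval $(-\infty,\lambda)$, and
$$
D(\lambda)=E(\lambda)-E_0(\lambda).
$$
An example due to M.~G.~Krein \cite{Krein,KM} shows that $D(\lambda)$ may have
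continuous spectrum even if $V$ has rank one. A.~Pushnitski \cite{P1}
discovered that the essential and the absolutely continuous (a.c.) spectrum of
$D(\lambda)$ are determined by the scattering matrix $S(\lambda)$. The purpose
of this note is to give a simpler proof of his two theorems, with their
hypotheses and conclusions unchanged.

The idea is as follows. In the sense of a strong principal value,
$$
D(\lambda)=\frac1{2\pi}\int_{-\infty}^\infty
\bigl(R_0(\lambda+it)-R(\lambda+it)\bigr)\,dt .
$$
The integrand is $O(1/\abs t)$ as $t\to0$, so any gain of a power of $\abs{t}$
makes the integral converge in norm. We obtain such a gain by subtracting the
same expression with its coefficients frozen at the point $\lambda$. The error
is therefore compact, or trace class, according to the norm in which the
assumptions are made. The frozen integral can be computed exactly. It is the
tensor product of a fixed scalar operator and a $2\times2$ block matrix whose
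eigenvalues are read off from $S(\lambda)$.

The symbols $\Sch_1$, $\Sch_2$, $\Sch_\infty$ stand for the classes of trace
class, Hilbert--Schmidt and compact operators, and $\norm{\cdot}_p$ for the
norm in $\Sch_p$. We put $\R_+=(0,\infty)$.

\medskip
\textbf{2. Statement of results.}
Fix a factorisation $V=G^*V_0G$, where $G:\H\to\K$ is bounded and $V_0=V_0^*$
is bounded in a separable Hilbert space $\K$. Set
$$
F_0(\lambda)=GE_0(\lambda)G^*,\qquad F(\lambda)=GE(\lambda)G^*,
$$
and let $\delta\subset\R$ be an open interval. The two hypotheses of
\cite{P1} are as follows; the second one implies the first.

\begin{hypothesis}\label{hyp1}
$G\in\Sch_\infty$, and on $\delta$ both $F_0$ and $F$ are differentiable in
the operator norm, with derivatives that are H\"older continuous in this norm.
\end{hypothesis}

\begin{hypothesis}\label{hyp2}
$G\in\Sch_2$, and on $\delta$ both $F_0$ and $F$ are differentiable in the
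trace norm, with derivatives that are H\"older continuous in this norm.
\end{hypothesis}

We recall the standard facts which define $S(\lambda)$; see
\cite[Chapters 4, 5 and 7]{Yafaev}. Under Hypothesis~\ref{hyp1}, the local
wave operators
$W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}E_0^{(ac)}(\delta)$ exist and are
complete. In a direct integral $\int_\delta^\oplus\h(\lambda)\,d\lambda$
diagonalising $H_0$ on $\Ran E_0^{(ac)}(\delta)$, the operator $W_+^*W_-$ acts
as multiplication by unitary operators $S(\lambda)$. They are given by the
stationary formula
\begin{equation}
S(\lambda)=I-2\pi i\,\F(\lambda)Y(\lambda+i0)\F(\lambda)^*,
\qquad Y(z)=V_0-V_0GR(z)G^*V_0,
\label{a1}
\end{equation}
where the operators $\F(\lambda):\K\to\h(\lambda)$ satisfy
$\F(\lambda)^*\F(\lambda)=F_0'(\lambda)$. The direct integral determines
$S(\lambda)$ only almost everywhere. As in \cite{P1}, statements about every
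$\lambda\in\delta$ refer to the version \eqref{a1}, which is defined and
unitary on all of $\delta$.

The operator $S(\lambda)-I$ is compact. Let $e^{i\theta_n}$,
$0<\theta_n<2\pi$, be the eigenvalues of $S(\lambda)$ other than $1$, listed
with multiplicity, and put
$$
a_n=\tfrac12\abs{e^{i\theta_n}-1}=\sin(\theta_n/2),
\qquad a=\tfrac12\norm{S(\lambda)-I}.
$$

\begin{theorem}[\cite{P1}]\label{th1}
Under Hypothesis~\ref{hyp1}, one has $\sigma_{ess}(D(\lambda))=[-a,a]$ for
every $\lambda\in\delta$.
\end{theorem}

\begin{theorem}[\cite{P1}]\label{th2}
Under Hypothesis~\ref{hyp2}, for every $\lambda\in\delta$ the a.c.\ part of
$D(\lambda)$ is unitarily equivalent to multiplication by $x$ in
$\bigoplus_n L^2([-a_n,a_n],dx)$.
\end{theorem}

Besides \eqref{a1}, we use two textbook results about a pair of bounded
self-adjoint operators \cite{Kato}. If their difference is compact, then their
essential spectra coincide (Weyl). If it is trace class, then their a.c.\
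parts are unitarily equivalent (Kato--Rosenblum).

\medskip
\textbf{3. Earlier work.}
The proof in \cite{P1} passes to $D(\lambda)^2$ by the theory of two
projections and factorises products of spectral projections. It then applies
separate boundedness, compactness and trace class criteria for operator valued
Hankel operators, and Rosenblum's diagonalisation \cite{Rosenblum}. Further
arguments identify the resulting model with $S(\lambda)$ and deal with the
eigenvalues $\pm1$. The same method yields the essential spectrum under weaker
assumptions in \cite{P2}. Pushnitski and Yafaev \cite{PY1} also work with
$D(\lambda)^2$, using smooth scattering theory and the Mehler--Fock transform.

The closest work to ours is \cite{PY2}. There the difference itself is
transplanted by an isometry into the spectral representation of $H_0$ and
compared with a ``symmetrised Hankel operator'' built from $S(\lambda)-I$. A
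model of this kind appeared earlier in \cite{P3}. The transplantation and the
block form of our model should be credited to these papers. The analysis in
\cite{PY2} rests on weighted compactness results for Hankel operators and on
explicit diagonalisation of the Mehler operator. The papers \cite{PY1,PY2}
need no trace class assumption and also control the singular spectrum; we do
not reprove these further results.

What is new here is the comparison with the model. On the vertical line it
reduces to the scalar integral $\int_\R\abs x^\alpha(x^2+t^2)^{-1}dx$, and it
is the same for both theorems. We need neither the theory of two projections,
nor criteria for Hankel operators, nor special functions. The integral for
$D(\lambda)$ is classical \cite[Section VI.5]{Kato}; a similar contour
integral is combined with the resolvent identity in \cite{KOS}, for operators
with discrete spectrum. Lemmas~\ref{l3} and \ref{l5} below are known, and we
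include their short proofs.

\medskip
\textbf{4. Examples.}
In Krein's example, Hypothesis~\ref{hyp2} holds on $(0,1)$ and $S(\lambda)$ is
the scalar $-1$; see \cite{P1}. Our model is then $\Gamma\oplus(-\Gamma)$,
with $\Gamma$ as in \eqref{b3}, in agreement with the simple a.c.\ spectrum
$[-1,1]$ found in \cite{KM}. The application to Schr\"odinger operators in
\cite[Theorem 3]{P1} is obtained by verifying the hypotheses above, and we do
not repeat this verification.

\section{Proof of Theorems~\ref{th1} and \ref{th2}}

We take $p=\infty$ under Hypothesis~\ref{hyp1} and $p=1$ under
Hypothesis~\ref{hyp2}. In both cases $G\in\Sch_{2p}$, $V\in\Sch_p$ and
$0\leq F_0'(x)\in\Sch_p$ for $x\in\delta$. Recall that
\begin{equation}
\norm{X}_{2p}^2=\norm{X^*X}_p,\qquad
\norm{X_1YX_2^*}_p\leq\norm{X_1}_{2p}\norm{Y}\,\norm{X_2}_{2p}.
\label{b1}
\end{equation}
After a shift of $H_0$ and $H$, we may assume that $\lambda=0\in\delta$. Write
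$D=D(0)$ and define operators in $\K$ and in $\K\oplus\K$ by
\begin{equation}
B=\pi F_0'(0)^{1/2}\,Y(+i0)\,F_0'(0)^{1/2},\qquad
\mathbf B=\begin{pmatrix}0&B\\B^*&0\end{pmatrix}.
\label{b2}
\end{equation}
In the polar decomposition $\F(0)=WF_0'(0)^{1/2}$, the operator $W$ is
isometric on the closure of $\Ran F_0'(0)^{1/2}$, which contains the ranges of
$B$ and $B^*$. By \eqref{a1}, we have $S(0)-I=-2iWBW^*$. Since $S(0)$ is
unitary, the non-zero singular values of $B$ are the numbers $a_n$. Hence
$\mathbf B$ is a compact self-adjoint operator whose non-zero eigenvalues,
with multiplicity, are $\pm a_n$.

Let $\Gamma$ be the integral operator in $L^2(\R_+)$ with the kernel
\begin{equation}
\Gamma(u,v)=\frac1\pi\int_0^1e^{-tu}e^{-tv}\,dt=\frac{1-e^{-u-v}}{\pi(u+v)}.
\label{b3}
\end{equation}
The following two lemmas are proved in the next section.

\begin{lemma}\label{l3}
One has $0\leq\Gamma\leq I$, and the a.c.\ part of $\Gamma$ is unitarily
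equivalent to multiplication by $x$ in $L^2(0,1)$.
\end{lemma}

\begin{lemma}\label{l4}
There exist a Hilbert space $\H'$ and an isometry $U$ from $\H$ into
$\bigl(L^2(\R_+)\otimes(\K\oplus\K)\bigr)\oplus\H'$ such that
$$
UDU^*-M\in\Sch_p,\qquad\text{where}\quad M=(\Gamma\otimes\mathbf B)\oplus0 .
$$
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{th1} and \ref{th2}]
1. Up to zero summands, $UDU^*$ is unitarily equivalent to $D$, and $M$ is
unitarily equivalent to $\bigoplus_n\bigl(a_n\Gamma\oplus(-a_n\Gamma)\bigr)$.
By Lemma~\ref{l3}, $\norm M\leq a$ and the a.c.\ part of $M$ is unitarily
equivalent to multiplication by $x$ in $\bigoplus_nL^2([-a_n,a_n],dx)$. Now
Theorem~\ref{th2} follows from Lemma~\ref{l4} with $p=1$ and the
Kato--Rosenblum theorem.

2. Let $p=\infty$. If $a=0$, then $M=0$, so $D$ is compact and
$\sigma_{ess}(D)=\{0\}$. If $a>0$, then $a=\max_na_n$, and step 1 gives
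$\sigma_{ess}(M)=[-a,a]$. By Weyl's theorem, $\sigma_{ess}(D)$ and $[-a,a]$
agree away from $0$. As $\sigma_{ess}(D)$ is closed, they coincide.
\end{proof}

\section{Auxiliary facts; Proof of Lemma~\ref{l4}}

\textbf{1. The operator $\Gamma$ and square roots.}
Lemma~\ref{l3} is a weak form of \cite[Lemma 7]{P1}. We derive it from the
classical fact that the cosine transform diagonalises a Wiener--Hopf plus
Hankel operator with an even symbol. For related uses of the Kato--Rosenblum
theorem, see \cite{Howland,FP}.

\begin{proof}[Proof of Lemma~\ref{l3}]
1. Let $Q$ and $Q_1$ be the operators in $L^2(0,1)$ with the kernels
$\pi^{-1}(t+s)^{-1}$ and $\pi^{-1}(1+ts)^{-1}$. The unitary map
$g\mapsto e^{-\xi/2}g(e^{-\xi})$ onto $L^2(\R_+)$ turns these kernels into
$k(\xi-\eta)$ and $k(\xi+\eta)$, where
$$
k(\xi)=\frac1{2\pi\cosh(\xi/2)},\qquad
\int_\R k(\xi)e^{-i\omega\xi}\,d\xi=\frac1{\cosh\pi\omega}.
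$$
Thus $Q$ is a compression of the convolution with $k$, and so $\norm Q\leq1$.
The sum $Q+Q_1$ is the same convolution acting on even functions. The cosine
transform turns it into multiplication by $1/\cosh\pi\omega$ in $L^2(\R_+)$,
and the substitution $x=1/\cosh\pi\omega$ into multiplication by $x$ in
$L^2(0,1)$. The identity
$$
\frac1{1+ts}=1-\int_0^t\frac{s\,d\tau}{(1+\tau s)^2}
$$
expresses $Q_1$ as a rank one operator minus a product of two Hilbert--Schmidt
operators. So $Q_1\in\Sch_1$, and by the Kato--Rosenblum theorem the a.c.\
part of $Q$ is unitarily equivalent to multiplication by $x$ in $L^2(0,1)$.

2. Put $e_t(u)=e^{-tu}$ and $Lg=\int_0^1g(t)e_t\,dt$. Since
$(e_t,e_s)_{L^2(\R_+)}=(t+s)^{-1}$, the operator $L:L^2(0,1)\to L^2(\R_+)$ is
bounded, with $L^*L=\pi Q$ and $LL^*=\pi\Gamma$. Hence $\Gamma\geq0$, and by
the polar decomposition of $L$ the operators $\Gamma$ and $Q$ are unitarily
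equivalent on the orthogonal complements of their null spaces.
\end{proof}

For $p=1$, the next lemma is the Powers--St{\o}rmer inequality \cite{PS}. The
proof is the standard one.

\begin{lemma}\label{l5}
If $A_1,A_2\in\Sch_p$ are non-negative, then
$\norm{A_1^{1/2}-A_2^{1/2}}_{2p}^2\leq\norm{A_1-A_2}_p$.
\end{lemma}

\begin{proof}
Put $Z_\pm=A_1^{1/2}\pm A_2^{1/2}$. Then $-Z_+\leq Z_-\leq Z_+$ and
$2(A_1-A_2)=Z_+Z_-+Z_-Z_+$. Take an orthonormal basis of eigenvectors of the
compact operator $Z_-$, say $Z_-\psi_j=\mu_j\psi_j$. We get
$$
\abs{((A_1-A_2)\psi_j,\psi_j)}=\abs{\mu_j}\,(Z_+\psi_j,\psi_j)\geq\mu_j^2 .
$$
Now sum over $j$ if $p=1$, and take the supremum if $p=\infty$.
\end{proof}

\textbf{2. Proof of Lemma~\ref{l4}.}
Fix $\Delta=[-r,r]\subset\delta$ with $r>0$. Let $\chi$ be the characteristic
function of $\Delta$, let $\Delta^c=\R\setminus\Delta$, and put
$\Phi(x)=(\chi(x)F_0'(x))^{1/2}$. Below, $C$ denotes constants independent of
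$x$ and $t$. By the hypothesis and Lemma~\ref{l5}, for some $\alpha\in(0,1)$
we have
\begin{equation}
\norm{\chi(x)F'(x)-F'(0)}\leq C\abs x^\alpha,\qquad
\norm{\Phi(x)-\Phi(0)}_{2p}^2\leq C\abs x^\alpha
\label{c1}
\end{equation}
for all $x\in\R$. (On $\Delta^c$ the left-hand sides are constant.) We will
combine these bounds with the scaling identity
\begin{equation}
\int_\R\frac{\abs x^\alpha\,dx}{x^2+t^2}=Ct^{\alpha-1},\qquad t>0.
\label{c2}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l4}]
1. \emph{The integral for $D$.}
Since $F_0$ is continuous at $0$, we have $GE_0(\{0\})G^*=0$. So $G$ vanishes
on $\Ker H_0$, whence $\Ker H_0\subset\Ker H$. By symmetry, the two kernels
are equal. With the convention $\sign0=0$, this gives
$D=\frac12(\sign H_0-\sign H)$. As $\e\to+0$, the functions
$$
\frac1\pi\int_\e^{1/\e}\Bigl(\frac1{x-it}+\frac1{x+it}\Bigr)dt
=\frac2\pi\bigl(\arctan(x/\e)-\arctan(\e x)\bigr)
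$$
converge to $\sign x$ pointwise and boundedly. By the spectral theorem,
\begin{equation}
D=\slim_{\e\to+0}\frac1{2\pi}\int_\e^{1/\e}\bigl(K(t)+K(t)^*\bigr)\,dt,
\qquad K(t)=R_0(it)-R(it).
\label{c3}
\end{equation}
The resolvent identity, applied once and then twice, gives
\begin{equation}
K(t)=R_0(it)VR(it)=R_0(it)G^*\,Y(it)\,GR_0(it).
\label{c4}
\end{equation}
In particular, $\norm{K(t)}_p\leq\norm V_p\,t^{-2}$. So the part of \eqref{c3}
with $t>1$ converges in $\Sch_p$, and from now on we take $0<t\leq1$.

2. \emph{Freezing the middle factor in \eqref{c4}.}
Since $\int_\R(x-it)^{-2}dx=0$, we have
$$
GR(it)^2G^*=\int_\R\frac{\chi(x)F'(x)-F'(0)}{(x-it)^2}\,dx
+GR(it)^2E(\Delta^c)G^*.
$$
By \eqref{c1} and \eqref{c2}, the norm of this operator is at most
$Ct^{\alpha-1}+r^{-2}\norm G^2$. Integrating the relation
$\frac d{dt}Y(it)=-iV_0GR(it)^2G^*V_0$, we obtain
\begin{equation}
\norm{Y(it)-Y(+i0)}\leq Ct^\alpha .
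\label{c5}
\end{equation}

3. \emph{Freezing the outer factors.}
For finitely many vectors $\psi_j\in\K$ and bounded Borel functions $\f_j$
vanishing on $\Delta^c$, the spectral theorem gives
$$
\Bigl\lVert\sum_j\f_j(H_0)G^*\psi_j\Bigr\rVert^2
=\int_\R\Bigl\lVert\sum_j\f_j(x)\Phi(x)\psi_j\Bigr\rVert^2dx .
$$
So the map $\f(H_0)G^*\psi\mapsto\f(x)\Phi(x)\psi$ extends to an isometry from
the closed span of such vectors into $L^2(\R,\K)$. Let
$\H'\supset\Ran E_0(\Delta^c)$ be the orthogonal complement of this span.
Extending the map by the identity on $\H'$, we get an isometry
$U:\H\to L^2(\R,\K)\oplus\H'$.

The operator $X(z)=UR_0(z)G^*$ and its frozen version $X_0(z)$ act on
$\psi\in\K$ by
$$
X(z)\psi=\frac{\Phi(x)\psi}{x-z}\oplus R_0(z)E_0(\Delta^c)G^*\psi,
\qquad
X_0(z)\psi=\frac{\Phi(0)\psi}{x-z}\oplus0 .
$$
For $z=\pm it$ we have $X_0(z)^*X_0(z)=\pi t^{-1}F_0'(0)$ and
\begin{multline*}
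(X(z)-X_0(z))^*(X(z)-X_0(z))\\
=\int_\R\frac{(\Phi(x)-\Phi(0))^2}{x^2+t^2}\,dx
+G(H_0^2+t^2)^{-1}E_0(\Delta^c)G^*.
\end{multline*}
The last term has $\Sch_p$ norm at most $r^{-2}\norm G_{2p}^2$. Thus
\eqref{b1}, \eqref{c1} and \eqref{c2} yield
\begin{equation}
\norm{X_0(\pm it)}_{2p}\leq Ct^{-1/2},\qquad
\norm{X(\pm it)-X_0(\pm it)}_{2p}\leq Ct^{(\alpha-1)/2}.
\label{c6}
\end{equation}

4. \emph{The error.}
By \eqref{c4}, $UK(t)U^*=X(it)Y(it)X(-it)^*$. Put
$$
K_0(t)=X_0(it)Y(+i0)X_0(-it)^*.
$$
Replacing the three factors one at a time and using \eqref{b1}, \eqref{c5} and
\eqref{c6}, we arrive at the main estimate
\begin{equation}
\norm{UK(t)U^*-K_0(t)}_p\leq Ct^{\alpha/2-1}.
\label{c7}
\end{equation}
This difference is continuous in $t>0$ in $\Sch_p$, and by \eqref{c7} it is
integrable in $\Sch_p$ over $(0,1)$. In view of \eqref{c3}, it remains to show
that, after a unitary identification,
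\begin{equation}
\slim_{\e\to+0}\frac1{2\pi}\int_\e^1\bigl(K_0(t)+K_0(t)^*\bigr)\,dt=M .
\label{c8}
\end{equation}

5. \emph{The frozen integral.}
Let $\rho_z(x)=(x-z)^{-1}$. The operator $K_0(t)$ vanishes on $\H'$, and on
$L^2(\R,\K)=L^2(\R)\otimes\K$ it equals
$\pi^{-1}(\,\cdot\,,\rho_{-it})\rho_{it}\otimes B$, by \eqref{b2}. Identify
$L^2(\R_+)\oplus L^2(\R_+)$ with $L^2(\R)$ by the unitary Fourier map
$$
f\oplus g\mapsto\frac i{\sqrt{2\pi}}\int_0^\infty
\bigl(f(u)e^{-ixu}-g(u)e^{ixu}\bigr)\,du .
$$
Then $\rho_{it}=\sqrt{2\pi}\,(e_t\oplus0)$ and
$\rho_{-it}=\sqrt{2\pi}\,(0\oplus e_t)$, where $e_t(u)=e^{-tu}$ as before.
Hence, on $L^2(\R_+)\otimes(\K\oplus\K)$,
$$
\frac1{2\pi}\bigl(K_0(t)+K_0(t)^*\bigr)
=\frac1\pi(\,\cdot\,,e_t)e_t\otimes\mathbf B .
$$
Finally, $\int_\e^1(\,\cdot\,,e_t)e_t\,dt=L\chi_{(\e,1)}L^*$ is uniformly
bounded and converges strongly to $LL^*=\pi\Gamma$. This proves \eqref{c8},
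and with it the lemma.
\end{proof}

\end{document}
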